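# A ten-vertex hyperbolic origami surface from the regular octagon

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zou proved, with computer assistance, that some closed hyperbolic surface of genus two embeds isometrically in $\mathbb H^3$ as a polyhedron with ten vertices. We give a short proof that needs no computer. Four hexagons and two squares inscribed in a regular hyperbolic octagon glue up to a genus-two surface folded flat. Explicit heights separate the six sheets, and the implicit function theorem restores the cone angles.

## 1. Introduction

A *hyperbolic origami surface* is an embedding in $\mathbb H^3$ of a closed hyperbolic surface with a geodesic triangulation, such that each triangle is mapped isometrically onto a geodesic triangle. Equivalently, it is an embedded closed surface made of geodesic triangles whose angles sum to $2\pi$ at every vertex.

**Theorem** (Zou [Z, Theorem 1.1]). *There is an orientable hyperbolic origami surface of genus two with exactly ten vertices.*

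Ten is the minimum, since Huneke [H] showed that every simplicial triangulation of the closed orientable surface of genus two has at least ten vertices.

**Previous work.** To my knowledge, Zou's proof is the only one so far. It follows Schwartz's method for flat tori [S]. It starts from 32-digit coordinates found by numerical search, checks that the cone angles are within $10^{-28}$ of $2\pi$, and finds separating planes for 240 pairs of triangles. It then applies an effective inverse function theorem, using a numerical $10\times10$ Jacobian and bounds on second derivatives. Rajwani [R] has since constructed examples of every genus $g\ge2$, also with computer assistance. These have $5g+3$ vertices, hence thirteen in genus two.

Our general strategy is to start from a surface collapsed into a plane, lift its vertices, and correct the angles by the implicit function theorem. This strategy is due to Doyle and Schwartz [DS], who used it for Euclidean tori. We use the form given by Lander [L] and by Doyle, Lander, Schwartz and Trettel [DLST, §2], in which a vertical rescaling removes the need for estimates.

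**What is new.** We construct a flat-folded genus-two surface, with a triangulation different from Zou's, for which every step can be done by hand.

- The cone angles equal $2\pi$ because $\tan(\pi/8)=\sqrt2-1$ (§2).
- Embeddedness follows from an ordering of the edges and the inequality $3-2\sqrt2<1/5$ (§3).
- The Jacobian is invertible by diagonal dominance, for which only signs are needed (§4).

The proof uses no result from the papers cited.

**Conventions.** We use the Klein model. Thus $\mathbb H^3$ is the open unit ball in $\mathbb R^2\times\mathbb R$, the plane $\mathbb H^2$ is its equatorial disc, and geodesic triangles are Euclidean triangles as sets.

Let $O$ be the origin, and let $A,B\in\mathbb H^2$ have Euclidean norms $a,b>0$, with $\angle AOB=\varphi\in(0,\pi)$. Write $\omega(a,b,\varphi)$ for the hyperbolic angle of the triangle $OAB$ at $A$. At $A=(a,0)$ the metric is $d\xi^2/(1-a^2)^2+d\eta^2/(1-a^2)$, and $B-A=(b\cos\varphi-a,\ b\sin\varphi)$. Hence

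$$
\cot\omega(a,b,\varphi)=\frac{a/b-\cos\varphi}{\sqrt{1-a^2}\,\sin\varphi},
\qquad
\cot\omega(a,a,\varphi)=\frac{\tan(\varphi/2)}{\sqrt{1-a^2}}. \tag{1}
$$

## 2. The folded surface

Put $r=\sqrt{2-\sqrt2}$, so that $1-r^2=\tan(\pi/8)$. Consider the regular octagon in $\mathbb H^2$ with vertices

$$p_k=r\left(\cos\tfrac{k\pi}4,\ \sin\tfrac{k\pi}4\right),\qquad k\in\mathbb Z/8 .$$

Add two midpoints of diagonals,

$$p_x=\tfrac12(p_2+p_4),\qquad p_y=\tfrac12(p_0+p_2).$$

We refer to these ten points by their labels $0,\dots,7,x,y$. Take the following six convex polygons, called *sheets*, and triangulate them as shown.

| Sheet | Corners | Triangles |
|---|---|---|
| $P_1$ | $0,1,2,4,5,6$ | $x45,\ x56,\ x60,\ x01,\ x12$ |
| $P_2$ | $0,2,4,6$ | $y2x,\ yx4,\ y46,\ y60$ |
| $P_3$ | $0,2,3,4,6,7$ | $y23,\ y30,\ 703,\ 734,\ 746$ |
| $P_4$ | $0,1,3,4,5,7$ | $134,\ 014,\ 045,\ 057$ |
| $P_5$ | $1,3,5,7$ | $135,\ 157$ |
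| $P_6$ | $1,2,3,5,6,7$ | $235,\ 256,\ 267,\ 271$ |

The point $x$ subdivides the side $24$ of $P_1$ and $P_2$. The point $y$ subdivides the side $02$ of $P_2$ and $P_3$. All 24 triangles are nondegenerate.

The sides of the sheets are the sixteen segments $\{k,k+1\}$ and $\{k,k+2\}$. Each is a side of exactly two sheets:

| Sides | $01,45$ | $12,56$ | $23,67$ | $34,70$ | $24,60$ | $02,46$ | $13,57$ | $35,71$ |
|---|---|---|---|---|---|---|---|---|
| Sheets | $1,4$ | $1,6$ | $3,6$ | $3,4$ | $1,2$ | $2,3$ | $4,5$ | $5,6$ |

Let $\Sigma$ be obtained from the disjoint union of the sheets by gluing these pairs of sides.

**Lemma 1.** *$\Sigma$ is a closed orientable surface of genus two, and the triangles above form a simplicial triangulation of it with ten vertices. The hyperbolic angles sum to $2\pi$ at every vertex.*

*Proof.* Four sheets have a corner at $k$. The pairs of corners adjacent to $k$ in these sheets are

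$$\{k-1,k+1\},\quad\{k+1,k-2\},\quad\{k-2,k+2\},\quad\{k+2,k-1\}. \tag{2}$$

It suffices to read this off for $k=0,1,2,3$, since each polygon is invariant under $k\mapsto k+4$. So the four corners at $k$ close up in one cycle and give one vertex of $\Sigma$.

Thus $\Sigma$ is a closed surface of Euler characteristic $8-16+6=-2$. The gluing table shows that it is connected. It is orientable because every gluing joins an odd sheet to an even one, so we may orient the odd sheets counterclockwise and the even sheets clockwise.

The triangulation adds the two vertices $x$ and $y$. Its 24 triangles have distinct vertex sets. Its 36 edges have distinct pairs of endpoints: they are the eight sides of the octagon and the 28 edges in the following list. So the triangulation is simplicial.

$$
\begin{array}{c|l}
1& x0,\ x1,\ x2,\ x4,\ x5,\ x6\\
2& xy,\ y0,\ y2,\ y4,\ y6,\ 06,\ 46\\
3& y3,\ 03,\ 37,\ 47\\
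4& 04,\ 05,\ 14\\
5& 13,\ 15,\ 17,\ 35,\ 57\\
6& 25,\ 26,\ 27
\end{array} \tag{3}
$$

For later use, the list is arranged so that each edge in row $i$ belongs to $P_i$.

At $x$ and at $y$ the angle sum is $\pi+\pi$. At $k$, the radius from $O$ splits each of the four angles in (2) in two. Their sum is therefore $4(\omega_1+\omega_2)$, where $\omega_j=\omega(r,r,j\pi/4)$. By (1), both $\omega_j$ are acute and

$$\cot\omega_1\cot\omega_2=\frac{\tan(\pi/8)\tan(\pi/4)}{1-r^2}=1 .$$

So $\omega_1+\omega_2=\pi/2$, and the angle sum is $2\pi$. ∎

## 3. Separating the sheets

This section is affine geometry in $\mathbb R^3$; the heights will be scaled down later. For a large number $M$, put

$$
h_1=h_5=0,\qquad h_0=h_4=3,\qquad h_3=h_7=4,
$$
$$
h_6=M,\qquad h_2=-M^2,\qquad h_y=M^3,\qquad h_x=M^4 .
$$

Let $F:\Sigma\to\mathbb R^3$ send each vertex $v$ to $(p_v,h_v)$ and be affine on each triangle. The *height* of an edge or triangle at a point of the plane is the last coordinate of its image over that point.

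**Lemma 2.** *For all sufficiently large $M$, the map $F$ is injective.*

*Proof.* We show that the sheets are stacked in order, with $P_1$ on top. Say that two edges *cross* if, in the plane, they meet transversally at a point interior to both. Edges with a common endpoint do not cross, nor do edges of a common sheet. The sides of the octagon cross nothing.

**Step 1: where two edges in (3) cross, the one listed earlier is strictly higher.**

At a crossing, the height of each edge is an average of the heights of its endpoints, with positive weights independent of $M$. For large $M$ we can therefore delete edges from the list in four rounds, settling all their remaining crossings as we go.

1. The edges at $x$ come first in the list. Their heights at crossings have order $M^4$, so they are above every edge they cross. Delete them.
2. The remaining edges at $y$ have heights of order $M^3$, so they are above every remaining edge they cross. They now come first, except that $06$ and $46$ precede $y3$. These three edges all belong to $P_3$ and do not cross. Delete the edges at $y$.
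3. The edges $25,26,27$ come last. Their heights have order $-M^2$, so they are below every remaining edge they cross. Delete them.
4. The edges $06,46$ now come first. Their heights have order $M$, and all other remaining heights are bounded. Delete them.

What is left is

$$03,\ 37,\ 47\quad\big|\quad 04,\ 05,\ 14\quad\big|\quad 13,\ 15,\ 17,\ 35,\ 57 .$$

At interior points, the edges of the first group have height greater than $3$, those of the second group have height in $(0,3]$, and $15$ has height $0$. The edges $13$ and $57$ are sides of the convex hexagon $013457$, which contains all remaining edges, so they cross none of them. This leaves the crossings on $35$ and $17$. The half-turn $k\mapsto k+4$ exchanges these two edges and preserves the three groups and their heights, so we need only consider $35$.

The edge $35$ is crossed by $14$, $04$ and $47$, in this order from $3$ to $5$. The first crossing is at

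$$t\,p_1+(1-t)\,p_4=\tfrac{1+t}2\,p_3+\tfrac{1-t}2\,p_5,\qquad t=3-2\sqrt2 .$$

There $14$ has height $3(1-t)$ and $35$ has height $2(1+t)$, which is smaller because $t<1/5$. From this point on, $35$ descends and so stays below height $3$. It therefore also passes under $04$ and $47$. This completes Step 1.

**Step 2: two lifted triangles meet only in their common face, if they have one.**

This is clear for triangles of the same sheet. Let $\sigma$ be a triangle of $P_i$ and $\tau$ a triangle of $P_j$, with $i<j$. Let $C$ be their intersection in the plane, and let $d$ be the height of $\sigma$ minus the height of $\tau$. This is an affine function on $C$.

We claim that $d(q)>0$ at each extreme point $q$ of $C$ that is not a common vertex of $\sigma$ and $\tau$. Such a point is either a crossing of two edges or a vertex of exactly one of the triangles. In the latter case it is $x$ or $y$, since a corner of the octagon is a vertex of every triangle that contains it. So there are three cases.

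- *An edge of $\sigma$ crosses an edge of $\tau$ at $q$.* By the gluing table, every edge in (3) belongs to one sheet or to two consecutive sheets. Crossing edges share no sheet, so all sheets of the first edge precede all sheets of the second. The first edge is therefore listed earlier in (3), and Step 1 gives $d(q)>0$.

- *The point $q$ is the vertex $x$ of exactly one triangle.* That triangle belongs to $P_1$ or $P_2$. The other belongs to neither, because $x$ is a vertex of the triangulations of both sheets. So $x$ is a vertex of $\sigma$, and $d(q)\ge M^4-M^3>0$.

- *The point $q$ is the vertex $y$ of exactly one triangle.* That triangle belongs to $P_2$ or $P_3$, and the other belongs to neither. If the other belongs to $P_4$, $P_5$ or $P_6$, then $d(q)\ge M^3-M>0$. Otherwise it is the triangle $\sigma$ of $P_1$. The side of $\sigma$ opposite $x$ is a side of $P_1$, whereas $q$ is interior to $P_1$. So the height of $\sigma$ at $q$ has order $M^4$, and again $d(q)>0$.

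This proves the claim. Since $d$ vanishes at the common vertices, its zero set in $C$ is exactly their convex hull. Hence $F$ is injective. ∎

## 4. Restoring the angles

Fix $M$ as in Lemma 2. For parameters $u=(r_0,\dots,r_7,s_x,s_y)$ near $u_*=(r,\dots,r,1,1)$, move the ten planar points to

$$
p_k(u)=\frac{r_k}{r}\,p_k,\qquad
p_x(u)=s_x\,\frac{p_2(u)+p_4(u)}2,\qquad
p_y(u)=s_y\,\frac{p_0(u)+p_2(u)}2 .
$$

Let $F_{u,\varepsilon}:\Sigma\to\mathbb R^3$ send each vertex $v$ to $(p_v(u),\varepsilon h_v)$ and be affine on each triangle.

For $(u,\varepsilon)$ near $(u_*,0)$, the image triangles are nondegenerate and lie in $\mathbb H^3$. The sum $\theta_v(u,\varepsilon)$ of their hyperbolic angles at $v$ is then a smooth function. By Lemma 1, $\theta_v(u_*,0)=2\pi$ for all ten vertices.

**Lemma 3.** *The $10\times10$ matrix $\partial\theta/\partial u$ is invertible at $(u_*,0)$.*

*Proof.* Set $\varepsilon=0$. For $u$ near $u_*$, each sheet is still a triangulated planar polygon, so $\theta_v$ is the sum of the interior angles of the sheets at $v$.

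If $s_x=1$, then $x$ lies on the segment $24$, and $\theta_x=2\pi$ whatever the other parameters are. If only $s_x$ varies, then $\theta_x=4\,\omega(s_xr/\sqrt2,\ r,\ \pi/4)$, and (1) gives

$$\cot\frac{\theta_x}4=\frac{s_x-1}{\sqrt{1-s_x^2r^2/2}} .$$

The right side has nonzero derivative at $s_x=1$. So the row of $\theta_x$ has exactly one nonzero entry, $\partial\theta_x/\partial s_x$. The same holds for $\theta_y$ and $s_y$.

It remains to show that the $8\times8$ block $J=(\partial\theta_k/\partial r_l)$ is invertible. When $s_x=s_y=1$, the description (2) gives

$$\theta_k=2\sum_{j\in\{\pm1,\pm2\}}\omega\!\left(r_k,\ r_{k+j},\ \tfrac{|j|\pi}4\right).$$

By the first formula in (1), $\partial\omega/\partial b>0$. So the off-diagonal entries of $J$ are nonnegative. By the second formula, $\frac{d}{da}\,\omega(a,a,\varphi)<0$. So every row sum of $J$ is negative. Together these give

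$$-J_{kk}>\sum_{l\ne k}|J_{kl}|\qquad\text{for every }k .$$

Thus $J$ is strictly diagonally dominant, and hence invertible. ∎

**Proof of the Theorem.** By Lemma 3 and the implicit function theorem, there is a smooth path $u(\varepsilon)$ with $u(0)=u_*$ such that

$$\theta_v(u(\varepsilon),\varepsilon)=2\pi$$

for every vertex $v$ and all small $\varepsilon$. We check that $F_{u(\varepsilon),\varepsilon}$ is injective for small $\varepsilon>0$.

A simplexwise affine map of a finite simplicial complex is injective if and only if disjoint simplices have disjoint images. Indeed, if two distinct points have the same image, cancelling the common part of their barycentric coordinates and rescaling gives two such points in disjoint simplices. By compactness, injectivity is therefore an open condition on the positions of the vertices.

The map $F_{u_*,1}=F$ is injective by Lemma 2, so $F_{u(\varepsilon),1}$ is injective for small $\varepsilon$. For $\varepsilon>0$, the map $F_{u(\varepsilon),\varepsilon}$ is its composition with the linear bijection $(p,z)\mapsto(p,\varepsilon z)$, and so is also injective.

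For small $\varepsilon>0$, the image of $F_{u(\varepsilon),\varepsilon}$ is thus an embedded closed orientable surface of genus two in $\mathbb H^3$. It consists of 24 geodesic triangles on ten vertices, with angle sum $2\pi$ at every vertex. Its intrinsic metric is therefore hyperbolic with no cone points, the triangles form a geodesic triangulation, and the inclusion in $\mathbb H^3$ is an isometry on each triangle. ∎
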